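\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\lex}{\mathrm{lex}}

\title{A Linear Lower Bound for Truthful Fair Allocations\\ with Any Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider deterministic truthful mechanisms that partition $m$ indivisible goods among $n$ agents with additive valuations. Letting $n-1$ agents pick one item each, and leaving the rest to the last agent, approximates the Maximin Share (MMS) within a factor of $\lfloor\frac{m-n+2}{2}\rfloor$. Amanatidis, Birmpas, Christodoulou and Markakis [EC 2017] proved that this is optimal for two agents. For three or more agents, it was conjectured that some dependence on $m$ is unavoidable. We determine this dependence: for every fixed $n\ge2$, the best possible factor is $\Theta(m)$. The lower bound applies to every deterministic truthful mechanism that allocates all the items, with no assumption of neutrality, non-bossiness or efficiency. It also holds against the relaxed 1-out-of-$d$ share for every fixed $d$. Consequently, every such mechanism that uses predictions has robustness $\Omega(m)$, whatever the predictions are. The proof does not characterize truthful mechanisms. It rests on a new geometric restriction on the sets of bundles that a truthful mechanism can offer to an agent.
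\end{abstract}

\section{Introduction}

Suppose that several heirs must divide an estate of indivisible items, and that no money changes hands. A standard measure of what each of them deserves is the Maximin Share, or MMS, of Budish~\cite{Budish11}. An agent splits the items into $n$ bundles, one for each participant, so as to make the worst bundle as valuable to her as possible. The value of that bundle is her MMS. When valuations are additive and known, one cannot always give every agent her full MMS, but one can always come within a small constant factor of it~\cite{KPW18,AG24}.

The heirs, however, are the only ones who know their values, so we would like a \emph{truthful} mechanism, in which no agent can gain by misreporting. A simple one is the \emph{picking mechanism}: the first $n-1$ agents take one item each, in a fixed order, and the last agent takes everything else. Its approximation factor for $m\ge n$ items is $\lfloor\frac{m-n+2}{2}\rfloor$~\cite{ABM16}. Amanatidis, Birmpas, Christodoulou and Markakis~\cite{ABCM17} characterized the deterministic truthful mechanisms that partition the items between two agents, and deduced that none of them does better.

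Much less has been established for three or more agents. Cohen, Eden, Eden and Vasilyan~\cite{CEEV24} record the conjecture that the factor must still depend on $m$, and propose to get around the difficulty with predictions. Their Plant-and-Steal mechanisms achieve a constant factor when the predictions are right (\emph{consistency}) and a factor linear in $m$ when they are wrong (\emph{robustness}). For $n>2$, even this linear robustness is measured against a relaxed share, in which the agent splits the items into $\lceil 3n/2\rceil$ bundles. To our knowledge, the published lower bounds for general mechanisms with $n\ge3$ agents are constants, so they leave room for far better guarantees.

The two-agent bound does not extend by fixing the reports of $n-2$ agents. The bundles of these agents may still vary, so the other two take part in a mechanism that can discard items. For such mechanisms the linear bound is false (see Appendix~\ref{app:discard}). Extending the characterization is not a promising route either: Babaioff and Manaker Morag~\cite{BM24} do so under two additional axioms, and regard the general case as out of reach. \textit{In this paper we prove the linear lower bound for every number of agents, without a characterization.}

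\subsection{Our Results and Techniques}

As in~\cite{ABCM17,CEEV24}, a mechanism is deterministic and allocates all the items. We write $\mu_i^d$ for the maximin share of agent $i$ when she splits the items into $d$ bundles. The usual MMS is $\mu_i^n$, and larger $d$ gives a weaker benchmark.

\begin{theorem}\label{thm:main}
For all integers $d\ge n\ge2$ there is a constant $c(n,d)>0$ such that the following holds for every $m$. If a truthful mechanism for $n$ additive agents and $m$ items always gives every agent $i$ a value of at least $\mu_i^d/\alpha$, where $\alpha\ge1$, then
$$\alpha\ \ge\ c(n,d)\cdot m.$$
\end{theorem}

Thus, for every fixed number of agents, the picking mechanism is optimal up to a constant factor, and relaxing the share does not change this. Theorem~\ref{thm:main} follows from a statement that does not mention shares at all. Call a mechanism \emph{$d$-protective} if, whatever the others report, each agent can obtain at least one item out of any $d$ given items. We show that even this minimal protection shuts some agent out of a constant fraction of the items.

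\begin{theorem}\label{thm:starve}
For all integers $d\ge n\ge2$ there are an integer $k$ and a constant $\delta>0$ such that the following holds for every $m$. In every truthful $d$-protective mechanism there are an agent $i\in\{1,2\}$, reports of the other agents, and a set $U$ of at least $\delta m$ items, such that $i$ receives fewer than $k$ items of $U$ whatever she reports.
\end{theorem}

\paragraph{The Shape of Menus.} Once the other reports are fixed, agent $j$ receives her favorite bundle from a \emph{menu}. In Section~\ref{sec:menus} we give each of the other agents two possible reports, and take the alternating sum of $j$'s utility function over the $2^{n-1}$ resulting profiles. Since every item is allocated, this sum decomposes into functions that each depend on only $n-1$ linear forms of $j$'s valuation (Lemma~\ref{lem:decomp}). Such functions cannot reproduce an $n$-dimensional simplex. We deduce that, in a $d$-protective mechanism, the convex hull of a menu has no face that maximizes a positive valuation, is an $n$-dimensional simplex, and has an edge along which the agent gives up $d$ items (Lemma~\ref{lem:simplex}). For example, a menu cannot offer just the choice between one bundle of $d$ items and any one of $n$ other items.

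\paragraph{From Menus to a Conflict.} In Section~\ref{sec:lb} we suppose that agents 1 and 2 can each obtain $k$ items from every set of $\delta m$ items. Random sampling and Ramsey's theorem give a short sequence of items on which their menus behave uniformly. The restriction on menus then produces two overlapping bundles, each of which is on one agent's menu when the other agent asks for the other bundle. Truthfulness would force the mechanism to allocate an item twice.

\paragraph{Predictions and Envy.} In Section~\ref{sec:consequences} we deduce that every truthful learning-augmented mechanism has robustness $\Omega(m)$, for every fixed $n$ and against every fixed relaxation of the MMS. Hence the dependence on $m$ in the $n$-agent mechanism of~\cite{CEEV24} is optimal. We also obtain a tight $\Theta(m)$ bound for approximating envy-freeness up to any fixed number of items.

\paragraph{Scope.} The constant $c(n,d)$ is explicit but extremely small, since it comes from iterated exponentials and a Ramsey number. Our results settle the order of growth in $m$ for fixed $n$. They do not decide whether $\lfloor\frac{m-n+2}{2}\rfloor$ is exactly optimal, or what happens when $n$ is comparable to $m$. Table~\ref{tab:bounds} compares them with earlier bounds.

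\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Setting} & \textbf{Optimal factor} & \textbf{Lower bound}\\
\hline
$n=2$ & $\lfloor m/2\rfloor$ & \cite{ABCM17}\\
Any $n$, neutral and non-bossy mechanisms & $\lfloor (m-n+2)/2\rfloor$ & \cite{BM24}\\
\hline
Any fixed $n$ & $\Theta(m)$ & Theorem~\ref{thm:main}\\
Any fixed $n$, share $\mu^d$ for fixed $d\ge n$ & $\Theta(m)$ & Theorem~\ref{thm:main}\\
Any fixed $n$, robustness with predictions & $\Theta(m)$ & Corollary~\ref{cor:robust}\\
\hline
\end{tabular}
\caption{MMS approximation by deterministic truthful mechanisms that allocate all the items. The picking mechanism gives the upper bound in every row.}
\label{tab:bounds}
\end{table}

\subsection{Related Works}

\paragraph{Deterministic mechanisms.} Amanatidis, Birmpas and Markakis~\cite{ABM16} began the study of truthful MMS approximation. The closest results to ours are the two-agent bound of~\cite{ABCM17} and the theorem of Babaioff and Manaker Morag~\cite{BM24}. The latter concerns mechanisms that are \emph{neutral} (the names of the items do not matter) and \emph{non-bossy} (an agent cannot change the bundles of others without changing her own). It shows that these are serial-quota mechanisms on valuations without ties. Within that class, it gives the exact factor and allows items to be discarded. Its authors ask for impossibility results that drop either of the two axioms. Theorem~\ref{thm:main} drops both, for mechanisms that allocate all the items.

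\paragraph{Randomized mechanisms.} Much more is possible if truthfulness is required only in expectation. With guarantees that hold in every realized allocation, Bu and Tao~\cite{BT24} obtain a factor of $n$, Babaioff, Feige and Manaker Morag~\cite{BFM26} obtain $O(\log n)$, and Ma, Tao and Wang~\cite{MTW26} obtain $6$. Babaioff and Frosh~\cite{BF26} prove lower bounds of $7/6$ for three agents and $10/9$ for more, which apply in particular to deterministic mechanisms. Together with~\cite{MTW26}, our result shows that randomization improves the optimal factor from $\Theta(m)$ to a constant for every fixed $n$.

\paragraph{Origins of the tools.} Alternating sums over a cube of reports are a classical test for the budget balance of Groves mechanisms; see Walker~\cite{Walker80} and, in differential form, Laffont and Maskin~\cite{LM80}. We apply this idea to the allocation itself, with the requirement to allocate every item in the role of budget balance. Annihilating a sum of low-dimensional functions, with one directional operator for each summand, is standard in the theory of ridge functions~\cite{DS84}. Menus are studied through polyhedral geometry, in the setting with payments, in~\cite{JKS22}. The use of Ramsey's theorem to make a procedure depend only on relative order appears in Yao~\cite{Yao81}. Valuations that strongly prefer a given set of items are also central in~\cite{ABCM17,BM24}.

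\section{Preliminaries}

There is a set $N=[n]$ of $n\ge2$ agents and a set $M$ of $m\ge1$ items. A valuation is a vector $v\in\R_{\ge0}^M$, and $v(S)=\sum_{g\in S}v(g)$. We write $\one_S$ for the indicator vector of $S$, and $S+g$ for $S\cup\{g\}$. An integer $d\ge n$ is fixed throughout.

\begin{definition}[Maximin Share]
The 1-out-of-$d$ maximin share of agent $i$ is $\mu_i^d=\max\min_{t\in[d]}v_i(S_t)$, where the maximum is over all partitions $(S_1,\dots,S_d)$ of $M$.
\end{definition}

\begin{definition}[Mechanism]
A mechanism maps every profile $\bv=(v_1,\dots,v_n)$ to a partition $(X_1(\bv),\dots,X_n(\bv))$ of $M$ into possibly empty bundles. It is \emph{truthful} if $v_i(X_i(v_i,\bv_{-i}))\ge v_i(X_i(r_i,\bv_{-i}))$ for all $i$, $v_i$, $r_i$ and $\bv_{-i}$. For $\alpha\ge1$, it is \emph{$(\alpha,d)$-approximate} if $v_i(X_i(\bv))\ge\mu_i^d/\alpha$ for all $i$ and $\bv$.
\end{definition}

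\subsection{Generic Valuations and Menus}

A \emph{wall} is a hyperplane $\{w\in\R^M: w\cdot e=0\}$, where $e\in\{-1,0,1\}^M$ is nonzero. A wall determines $e$ up to sign. A valuation is \emph{generic} if it lies on no wall, that is, if distinct bundles have distinct values. Generic valuations are strictly positive and dense in $\R^M_{\ge0}$. All the reports that we construct are generic, so tie-breaking plays no part in the proof.

\begin{definition}[Menu]
The \emph{menu} of agent $i$ at a profile $\bv_{-i}$ of generic reports is
$$\F_i(\bv_{-i})=\{S\subseteq M\ :\ S\subseteq X_i(r_i,\bv_{-i})\text{ for some report }r_i\}.$$
Its members are called \emph{available}. A mechanism is \emph{$d$-protective} if, in every menu, every set of $d$ items contains an item $g$ such that $\{g\}$ is available.
\end{definition}

Menus are closed under taking subsets. In a truthful mechanism, an agent with a generic valuation receives her unique most valuable available set. We say that $v$ \emph{focuses on} $S$ if each item of $S$ is worth more than $v(M\setminus S)$. For every $S$, some generic valuation focuses on $S$.

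\begin{observation}\label{obs:focus}
In a truthful mechanism, suppose that agent $i$ reports a generic valuation that focuses on $S$.
\begin{enumerate}
\item If $S$ is available, then she receives all of $S$.
\item If some item of $S$ is available, then she receives an item of $S$.
\end{enumerate}
\end{observation}

Indeed, a bundle that misses an item of $S$ is worth less than $S$, and a bundle disjoint from $S$ is worth less than any item of $S$. The next lemma is our only use of the maximin share.

\begin{lemma}\label{lem:fair}
An $(\alpha,d)$-approximate mechanism is $d$-protective. Moreover, in every menu and for every integer $k\ge1$, every set of at least $d\lceil\alpha k\rceil$ items contains an available set of $k$ items.
\end{lemma}
\begin{proof}
Fix $i$ and $\bv_{-i}$. Given a set $D$ of $d$ items, let $v_i$ be a generic valuation with value at least $1$ on each item of $D$ and with $v_i(M\setminus D)<1/\alpha$. Then $\mu_i^d\ge1$, so $X_i(\bv)$ meets $D$.

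Given $U$ with $|U|\ge d\lceil\alpha k\rceil$, let $v_i=\one_U+\varepsilon$ be generic, where $\varepsilon\ge0$ and $\varepsilon(M)<1$. Then $\mu_i^d\ge\alpha k$, so $k\le v_i(X_i(\bv))<|X_i(\bv)\cap U|+1$. Hence $X_i(\bv)$ contains $k$ items of $U$.
\end{proof}

\section{The Shape of Menus}\label{sec:menus}

In this section we restrict the menus of a truthful mechanism. Section~\ref{sec:alt} derives an identity from the fact that all the items are allocated. Section~\ref{sec:simplex} turns it into a geometric restriction on a single menu, and Section~\ref{sec:forks} gives the combinatorial consequences that we need.

\subsection{Alternating Sums}\label{sec:alt}

Fix an agent $j$. For $w\in\R^M_{>0}$ and generic reports $\bv_{-j}$, let
$$u(w;\bv_{-j})=\max\{w(S): S\in\F_j(\bv_{-j})\}.$$
This is a continuous, piecewise linear function of $w$. At a generic $w$, its gradient is $\one_{X_j(w,\bv_{-j})}$.

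Let $\ba=(a_i)_{i\ne j}$ and $\bb=(b_i)_{i\ne j}$ be two profiles of generic reports. For $I\subseteq N\setminus\{j\}$, let $\bv^I$ be the profile in which agent $i\neq j$ reports $b_i$ if $i\in I$, and $a_i$ otherwise. Define
$$\Phi_{\ba,\bb}(w)=\sum_{I\subseteq N\setminus\{j\}}(-1)^{|I|}\,u(w;\bv^I).$$
Call a function $f:\R^M_{>0}\to\R$ \emph{narrow} if there is a linear subspace $V\subseteq\R^M$ of codimension at most $n-1$ such that $f(w)=f(w')$ whenever $w-w'\in V$.

\begin{lemma}[Decomposition Lemma]\label{lem:decomp}
In a truthful mechanism, $\Phi_{\ba,\bb}$ is a finite sum of narrow functions.
\end{lemma}
\begin{proof}
Call two generic valuations \emph{neighbors} if at most one wall separates them. Suppose first that $a_i$ and $b_i$ are neighbors for every $i\ne j$. Let $e_i\in\{-1,0,1\}^M$ define the wall that separates them, and let $e_i=0$ if there is none.

Fix $i\ne j$ and any reports of the other agents. Let $S$ and $S'$ be the bundles that $i$ receives by reporting $a_i$ and $b_i$. If $S\ne S'$, then truthfulness and genericity give $a_i(S)>a_i(S')$ and $b_i(S)<b_i(S')$. So the wall defined by $\one_S-\one_{S'}$ separates $a_i$ from $b_i$. In all cases,
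\begin{equation}\label{eq:step}
\one_S-\one_{S'}\in\{0,e_i,-e_i\}.
\end{equation}
For generic $w$ and every $i\in N$, let
$$\Delta_i(w)=\sum_{I\subseteq N\setminus\{j\}}(-1)^{|I|}\,\one_{X_i(w,\bv^I)},$$
where $w$ is the report of $j$. For $i\ne j$, pairing each $I\not\ni i$ with $I\cup\{i\}$ and using~\eqref{eq:step} shows that $\Delta_i(w)$ is a multiple of $e_i$. Since all the items are allocated and $n\ge2$,
$$\sum_{i\in N}\Delta_i(w)=\sum_{I\subseteq N\setminus\{j\}}(-1)^{|I|}\,\one_M=0.$$
Therefore $\nabla\Phi_{\ba,\bb}(w)=\Delta_j(w)$ lies in the span of the $n-1$ vectors $e_i$. Let $V$ be the orthogonal complement of this span. A segment with generic endpoints meets the walls in finitely many points, so the continuous function $\Phi_{\ba,\bb}$ is constant on every such segment that is parallel to $V$. By continuity it is constant on all segments parallel to $V$, and so it is narrow.

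In general, for every $i\ne j$ there is a sequence of generic valuations $a_i=v_i^0,v_i^1,\dots,v_i^{s_i}=b_i$ in which consecutive terms are neighbors. To obtain it, perturb $b_i$ slightly so that the segment from $a_i$ avoids the intersections of pairs of walls, which have codimension two. Record a point of this segment after each crossing of a wall, and end with $b_i$. Telescoping in each agent's report gives
$$\Phi_{\ba,\bb}=\sum_{(t_i)_{i\ne j}\,:\ 0\le t_i<s_i}\Phi_{(v_i^{t_i})_{i\ne j},\,(v_i^{t_i+1})_{i\ne j}},$$
and every summand is narrow by the first part.
\end{proof}

\subsection{The Simplex Lemma}\label{sec:simplex}

For the rest of Section~\ref{sec:menus}, $\F$ is a menu of a truthful $d$-protective mechanism.

\begin{lemma}[Simplex Lemma]\label{lem:simplex}
Let $p\in\R^M_{>0}$. Suppose that the sets maximizing $p$ over $\F$ are exactly $S_0,S_1,\dots,S_n$, and that their indicator vectors are affinely independent. Then $|S_0\setminus S_1|<d$.
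\end{lemma}
\begin{proof}
Write $\F=\F_j(\ba)$, and suppose that $D\subseteq S_0\setminus S_1$ has $d$ items. For every $i\ne j$, let $b_i$ be a generic valuation that focuses on $D$, and let $\Phi=\Phi_{\ba,\bb}$. We have
\begin{equation}\label{eq:blocked}
D\notin\F_j(\bv^I)\qquad\text{for every }I\ne\emptyset.
\end{equation}
Otherwise, by Observation~\ref{obs:focus}, agent $j$ would receive all of $D$ by focusing on it, while protectiveness would give an item of $D$ to each agent in $I$.

For $t\in[n]$, let $\ell_t(w)=w(S_0)-w(S_t)$. These $n$ linear forms are linearly independent and vanish at $p$. Let $H$ be the wall $\{\ell_1=0\}$, and let
$$C=\{w\in H:\ \ell_t(w)>0\text{ for }t=2,\dots,n\}.$$
Call a point \emph{regular} if it lies on no wall other than $H$. Let $\Omega\subseteq\R^M_{>0}$ be an open ball centered at $p$ on which $u(w;\ba)=\max_{0\le t\le n}w(S_t)$, and let $\Omega'$ be the concentric ball of half the radius.

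\medskip\noindent\textbf{Step 1: at a regular point $w\in\Omega$, the function $\Phi$ is differentiable if and only if $w\notin C$.}
A maximum of finitely many distinct linear functions is differentiable exactly where the maximum is attained once. At a regular point, two distinct sets can have equal value only if their indicator vectors differ by $\pm(\one_{S_0}-\one_{S_1})$, and then one of them contains $D$. By~\eqref{eq:blocked}, every term $u(\cdot\,;\bv^I)$ with $I\ne\emptyset$ is therefore differentiable at $w$. It remains to consider $u(\cdot\,;\ba)$. By affine independence, the only pair among $S_0,\dots,S_n$ that can tie at $w$ is $S_0,S_1$. They tie at the maximum exactly when $w\in C$.

\medskip\noindent\textbf{Step 2: an identity for $\Phi$.}
By Lemma~\ref{lem:decomp}, $\Phi=f_1+\dots+f_r$, where $f_\tau$ is invariant along a subspace $V_\tau$ of codimension at most $n-1$. The common kernel of $\ell_1,\dots,\ell_n$ has codimension $n$, so we can pick $\xi_\tau\in V_\tau$ outside it. By avoiding finitely many hyperplanes, we can then pick $\gamma\in\R^n_{>0}$ such that $\lambda=\sum_t\gamma_t\ell_t$ is nonzero on every $\xi_\tau$. Rescale each $\xi_\tau$, changing its sign if necessary, so that $\lambda(\xi_\tau)<0$ and $\sum_\tau\|\xi_\tau\|$ is less than the radius of $\Omega'$. With $\xi_Q=\sum_{\tau\in Q}\xi_\tau$, we get
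\begin{equation}\label{eq:annihilate}
\sum_{Q\subseteq[r]}(-1)^{|Q|}\,\Phi(w+\xi_Q)=0\qquad\text{for all }w\in\Omega',
\end{equation}
because the contributions of $f_\tau$ to the terms $Q$ and $Q\cup\{\tau\}$ cancel for every $Q\not\ni\tau$.

\medskip\noindent\textbf{Step 3: a point where the identity fails.}
Since the forms $\ell_t$ are independent and vanish at $p$, the points $w\in C\cap\Omega'$ with $\lambda(w)<\min_\tau|\lambda(\xi_\tau)|$ form a nonempty open subset of $H$. For each $Q$ and each wall $H'\ne H$, the condition $w+\xi_Q\in H'$ defines a proper affine subspace of $H$. So we can choose $w^*$ in this open set such that all the points $w^*+\xi_Q$ are regular.

For $Q\ne\emptyset$ we have $\lambda(w^*+\xi_Q)<0$, whereas $\lambda$ is positive on $C$. Hence $w^*+\xi_Q\in C$ only for $Q=\emptyset$. By Step 1, exactly one term in~\eqref{eq:annihilate} is not differentiable at $w^*$. This is impossible, since the sum vanishes on a neighborhood of $w^*$.
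\end{proof}

We will apply the lemma after committing the agent to some items and ignoring others. For $Z\in\F$ and $E\subseteq M\setminus Z$, define
$$\F[Z,E]=\{S\subseteq E:\ Z\cup S\in\F\}.$$
The following version is obtained by giving large weights to $Z$ and tiny weights to the ignored items. Its proof is in Appendix~\ref{app:deferred}.

\begin{corollary}\label{cor:minor}
Let $p\in\R^E_{>0}$. If the sets maximizing $p$ over $\F[Z,E]$ are exactly $S_0,\dots,S_n$, and their indicator vectors are affinely independent, then $|S_0\setminus S_1|<d$.
\end{corollary}

\subsection{Forks}\label{sec:forks}

From now on, let $q=n+d$.

\begin{definition}[Fork]
A \emph{fork} in $\F$ consists of a set $Z$, its \emph{stem}, and $q$ distinct items $y_1,\dots,y_q\notin Z$, its \emph{tips}, such that $Z+y_t\in\F$ for all $t$ and $Z+y_s+y_t\notin\F$ for all $s\ne t$.
\end{definition}

Our first lemma says that, in the absence of forks, available sets can be grown. It uses only that $\F$ is closed under taking subsets.

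\begin{lemma}[Growth Lemma]\label{lem:growth}
Let $r\ge0$ be an integer, and let $Z$ and $Y$ be disjoint sets such that $|Y|\ge q^r$ and $Z+y\in\F$ for all $y\in Y$. Then $Z\cup B\in\F$ for some $B\subseteq Y$ of size $r$, or there is a fork with stem $Z\cup Z'$ such that $Z'$ and the tips lie in $Y$.
\end{lemma}
\begin{proof}
We use induction on $r$. For $r=0$, take $B=\emptyset$. For $r\ge1$, let $Y_0\subseteq Y$ be a maximal set such that $Z+y+y'\notin\F$ for all distinct $y,y'\in Y_0$. If $|Y_0|\ge q$, we have a fork with stem $Z$. Otherwise, assign each item of $Y_0$ to itself, and assign each $y'\in Y\setminus Y_0$ to some $y\in Y_0$ with $Z+y+y'\in\F$. Some $y\in Y_0$ is assigned more than $|Y|/q\ge q^{r-1}$ items, and hence at least $q^{r-1}$ items other than itself. Apply the induction hypothesis to $Z+y$ and these items.
\end{proof}

The next two lemmas are where the Simplex Lemma is used. The first says that a fork cannot compete with a bundle of $d$ items.

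\begin{lemma}[Exclusion Lemma]\label{lem:exclusion}
Let $Z,Y,A$ be pairwise disjoint sets such that $|A|=d$, $Z\cup A\in\F$, and $Z+y+a\notin\F$ for all $y\in Y$ and $a\in A$. Then there is no fork with stem $Z\cup Z'$ such that $Z'$ and the tips lie in $Y$.
\end{lemma}
\begin{proof}
Suppose there is such a fork, and let $y_1,\dots,y_n$ be $n$ of its tips. Let $E=A\cup Z'\cup\{y_1,\dots,y_n\}$ and $W=(n+1)|Z'|+1$. Give weight $1$ to each $y_t$, weight $n+1$ to each item of $Z'$, and weight $W/d$ to each item of $A$.

Every set in $\F[Z,E]$ is contained in $A$ or disjoint from $A$. A proper subset of $A$ weighs less than $W$. A set that is disjoint from $A$ and misses an item of $Z'$ weighs at most $(n+1)(|Z'|-1)+n<W$. A set in $\F[Z,E]$ that contains $Z'$ contains at most one tip. So the maximizers are exactly $S_0=A$ and $S_t=Z'+y_t$ for $t\in[n]$. They are affinely independent, since $y_t$ lies only in $S_t$. But $|S_0\setminus S_1|=d$, contradicting Corollary~\ref{cor:minor}.
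\end{proof}

The second says that if $Z$ is compatible with each item of a large available set, then it is compatible with $d$ of them at once. Define $k_0=d$ and $k_{s+1}=q^{k_s}$.

\begin{lemma}[Extension Lemma]\label{lem:extension}
Let $Z$ and $A$ be disjoint sets such that $A\in\F$, $|A|\ge k_{|Z|}$, and $Z+a\in\F$ for all $a\in A$. Then $Z\cup A'\in\F$ for some $A'\subseteq A$ of size $d$.
\end{lemma}
\begin{proof}
We add the items of $Z$ one at a time. By the definition of $k_s$, it suffices to prove the following. If $Z_0\subseteq Z$, $z\in Z\setminus Z_0$, $A_0\subseteq A$, $|A_0|\ge q^r$ and $Z_0\cup A_0\in\F$, then $(Z_0+z)\cup B\in\F$ for some $B\subseteq A_0$ of size $r$.

Suppose not. Lemma~\ref{lem:growth}, applied to $Z_0+z$ and $A_0$, gives a fork with stem $(Z_0+z)\cup Z'$ and tips $Y=\{y_1,\dots,y_q\}$, where $Z'\cup Y\subseteq A_0$. The maximal sets of $\F[Z_0\cup Z',\,Y+z]$ are then $Y$ and the pairs $\{z,y_t\}$. Give weight $2$ to each of $y_1,\dots,y_n$, weight $1$ to each of the other $d$ tips, and weight $2n+d-2$ to $z$. The maximizers are exactly $S_0=Y$ and $S_t=\{z,y_t\}$ for $t\in[n]$. They are affinely independent, since the pairs are, and all the pairs contain $z$ while $Y$ does not. But $|S_0\setminus S_1|=q-1\ge d$, contradicting Corollary~\ref{cor:minor}.
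\end{proof}

\section{The Lower Bound for $n$ Agents}\label{sec:lb}

In this section we prove Theorems~\ref{thm:starve} and~\ref{thm:main}.

\subsection{An Overview}

We freeze the reports of agents $3,\dots,n$, and let each of agents 1 and 2 report a ranked list of items. We find a line of items on which an agent's menu depends only on positions in her opponent's list, provided that one agent lists items from left to right and the other from right to left.

Suppose that agent 1 may take the $p_1$th item on her opponent's list together with $p_2-1$ later items, and that agent 2 may take the $p_2$th item on her opponent's list together with $p_1-1$ later items. Because the lists run in opposite directions, we can align them so that the two distinguished items coincide, and the later items that each agent may take are the ones that she ranks first. Both agents must then receive the distinguished item. The main task is to find such positions $p_1$ and $p_2$, and we do this with the lemmas of Section~\ref{sec:forks}.

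\paragraph{Constants.} Let
$$L_0=d,\qquad L_{t+1}=L_t+d+q^{L_t+1},\qquad K=L_{2q-2}+q,\qquad k=k_K.$$
Ramsey's theorem~\cite{Ramsey30}, applied once for each of the sizes $K,\dots,2K$, gives an integer $R$ with the following property. For every coloring of the subsets of $[R]$ of these sizes with $2^{2^{K+1}}$ colors, there is a set of $4K+1$ indices within which the color of a subset depends only on its size. Let
$$\delta=\frac{1}{4\,R^{2K}\,2^{2^{2K}}}.$$
All these constants depend only on $n$ and $d$.

\paragraph{Assumption.} Fix a truthful $d$-protective mechanism, and suppose that the conclusion of Theorem~\ref{thm:starve} fails for it. Then:
\begin{equation}\label{eq:rich}
\begin{array}{c}
\text{in every menu of agent 1 or agent 2, every set of at least $\delta m$ items}\\
\text{contains an available set of $k$ items.}
\end{array}
\end{equation}
Since $k\ge2$, this forces $\delta m>1$. In particular, $m>R>4K$.

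\subsection{A Uniform Line of Items}

Fix generic reports for agents $3,\dots,n$, and fix a default order on $M$. Given a sequence $x=(x_1,x_2,\dots)$ of at least $K$ distinct items, rank $x_1,\dots,x_K$ first, in this order, and rank all the other items after them in the default order. Let $\lex(x)$ be the valuation that gives value $2^{-r}$ to the item of rank $r$. It is generic, it depends only on the first $K$ entries of $x$, and it focuses on $\{x_1,\dots,x_p\}$ for every $p\le K$. For $i\in\{1,2\}$, let $\F_i(x)$ be the menu of agent $i$ when agent $3-i$ reports $\lex(x)$.

Suppose that $x$ has $2K$ entries. An item $a\notin\{x_1,\dots,x_{2K-1}\}$ is a \emph{twin} of $x_{2K}$ in $\F_i(x)$ if
$$B+a\in\F_i(x)\iff B+x_{2K}\in\F_i(x)\qquad\text{for every }B\subseteq\{x_1,\dots,x_{2K-1}\}.$$
Twins let us apply~\eqref{eq:rich}, which concerns large sets, to a sequence of bounded length.

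Given distinct items $h_{-2K},\dots,h_{2K}$, a \emph{$1$-list} is a sequence of $2K$ of them with decreasing indices, and a \emph{$2$-list} is a sequence of $2K$ of them with increasing indices. Agent $i$ will face an opponent who reports according to an $i$-list.

\begin{lemma}\label{lem:uniform}
There are distinct items $h_{-2K},\dots,h_{2K}$ such that, for each $i\in\{1,2\}$:
\begin{enumerate}
\item For an $i$-list $x$ and $P\subseteq[2K]$, whether $\{x_p:p\in P\}\in\F_i(x)$ depends only on $P\cap[K]$ and $|P\setminus[K]|$. In particular, it does not depend on $x$.
\item For every $i$-list $x$, some set in $\F_i(x)$ consists of $k$ twins of $x_{2K}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw items $g_1,\dots,g_R$ uniformly at random without replacement. Fix $i$ and a sequence of $2K$ distinct indices, and let $x$ be the corresponding sequence of items. Condition on $x_1,\dots,x_{2K-1}$. This determines $\F_i(x)$. Classify each remaining item $a$ by the family of sets $B\subseteq\{x_1,\dots,x_{2K-1}\}$ with $B+a\in\F_i(x)$. There are at most $2^{2^{2K-1}}$ classes, and the twins of $x_{2K}$ are the items in its class. The item $x_{2K}$ is uniform over $m-2K+1\ge m/2$ items. So the probability that it has fewer than $\delta m$ twins is at most
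$$2^{2^{2K-1}}\cdot\frac{\delta m}{m/2}\ \le\ 2^{2^{2K}}\delta.$$
There are at most $2R^{2K}$ choices of $i$ and the indices, so with probability at least $1/2$ none of these events occurs. Fix such an outcome. By~\eqref{eq:rich}, Item 2 holds for any choice of $h_{-2K},\dots,h_{2K}$ among $g_1,\dots,g_R$.

Now color each set of $K+s$ indices, where $0\le s\le K$, as follows. For each $i\in\{1,2\}$, let $x$ be the corresponding sequence of items, in decreasing order of index if $i=1$ and in increasing order if $i=2$. Record the family of sets $P\subseteq[K]$ for which
$$\{x_p:p\in P\}\cup\{x_{K+1},\dots,x_{K+s}\}\in\F_i(x).$$
The color is the pair of recorded families, so there are at most $2^{2^{K+1}}$ colors. Take $4K+1$ indices within which the color depends only on the size, and name their items $h_{-2K},\dots,h_{2K}$ in increasing order of index.

To verify Item 1, delete from $x$ the entries whose positions are greater than $K$ and outside $P$. This does not change $\F_i(x)$. Whether $\{x_p:p\in P\}$ is available is then determined by $P\cap[K]$ and the common color of the sets of size $K+|P\setminus[K]|$.
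\end{proof}

\subsection{The Reach of a Position}

Fix items as in Lemma~\ref{lem:uniform}. For $i\in\{1,2\}$ and $p\in[K]$, define the \emph{reach} of $p$ by
$$\rho_i(p)=\max\big\{|P|\ :\ P\subseteq[2K],\ \min P=p,\ \{x_{p'}:p'\in P\}\in\F_i(x)\big\},$$
where $x$ is any $i$-list, and let $\rho_i(p)=0$ if there is no such $P$. In the next two lemmas we fix $i$ and an $i$-list $x$, and write $\F=\F_i(x)$.

\begin{lemma}\label{lem:spare}
If $p\le K$ and $\{x_p,x_{2K}\}\in\F$, then $\rho_i(p)>K-q$.
\end{lemma}
\begin{proof}
Call $x_{K+1},\dots,x_{2K}$ the \emph{spare} items. Let $s\ge1$ be the largest number such that $x_p$ together with $s$ spare items is available. By Item 1 of Lemma~\ref{lem:uniform}, it does not matter which spare items are used. Since $\rho_i(p)\ge s+1$, it suffices to rule out $s\le K-q$.

Suppose that $s\le K-q$. Let $Z$ consist of $x_p$ and $s-1$ spare items, and let $Y$ consist of $q$ further spare items. As $s-1+q\le K-1$, we can choose them all different from $x_{2K}$. By the choice of $s$, there is a fork with stem $Z$ and tips $Y$. For the same reason, $Z+x_{2K}\in\F$, and $Z+y+x_{2K}\notin\F$ for all $y\in Y$.

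Let $A\in\F$ consist of $k$ twins of $x_{2K}$. Then $A$ is disjoint from $Z\cup Y$, and
$$Z+a\in\F\quad\text{and}\quad Z+y+a\notin\F\qquad\text{for all }a\in A\text{ and }y\in Y.$$
Since $|Z|\le K$ and $k=k_K$, Lemma~\ref{lem:extension} gives $A'\subseteq A$ of size $d$ with $Z\cup A'\in\F$. Now $Z$, $Y$ and $A'$ contradict Lemma~\ref{lem:exclusion}.
\end{proof}

Say that a level $t\in\{0,1,\dots,2q-2\}$ is \emph{bad} for agent $i$ if $\rho_i(p)<L_t$ for every $p\le L_t$.

\begin{lemma}\label{lem:levels}
At most $q-1$ levels are bad for agent $i$.
\end{lemma}
\begin{proof}
Suppose that $t_1<\dots<t_q$ are bad, and let $Y=\{x_p:p\le L_{t_q}\}$. Every position $p\le L_{t_q}$ has $\rho_i(p)<L_{t_q}\le K-q$. So, by Lemma~\ref{lem:spare}, $\{y,x_{2K}\}\notin\F$ for all $y\in Y$. Let $A\in\F$ consist of $d\le k$ twins of $x_{2K}$. Then $\{y,a\}\notin\F$ for all $y\in Y$ and $a\in A$. By Lemma~\ref{lem:exclusion} with $Z=\emptyset$, no fork has its stem and its tips inside $Y$. We now construct such a fork.

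For a position $p$, let
$$\Gamma(p)=\{p'\ :\ p<p'\le L_{t_q},\ \{x_p,x_{p'}\}\in\F\}.$$
For every $s\in[q]$,
\begin{equation}\label{eq:few}
p\le L_{t_s}\quad\Longrightarrow\quad|\Gamma(p)|<q^{L_{t_s}}.
\end{equation}
Otherwise Lemma~\ref{lem:growth}, applied to $\{x_p\}$ and the items in the positions $\Gamma(p)$, would give either a fork inside $Y$ or $\rho_i(p)>L_{t_s}$. The latter is impossible because $t_s$ is bad.

We choose positions $p_1<\dots<p_q$ such that
$$p_s\le L_{t_s},\qquad\{x_{p_s}\}\in\F,\qquad p_s\notin\Gamma(p_1)\cup\dots\cup\Gamma(p_{s-1}).$$
Fewer than $d$ single items are unavailable, so we can choose $p_1\le d\le L_{t_1}$. For $s\ge2$, let $L=L_{t_{s-1}}$. There are at least $d+q^{L+1}$ positions $p$ with $L<p\le L_{t_s}$. Fewer than $d$ of them hold an unavailable item, and by~\eqref{eq:few}, fewer than $q\cdot q^L$ of them lie in $\Gamma(p_1)\cup\dots\cup\Gamma(p_{s-1})$. So a choice of $p_s$ remains.

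The items $x_{p_1},\dots,x_{p_q}\in Y$ are each available, and no two of them are available together. They are the tips of a fork with an empty stem, a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:starve} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:starve}]
There are $2q-1$ levels, so by Lemma~\ref{lem:levels} some level $t$ is bad for neither agent. Hence there are positions $p_1,p_2\le L_t\le K$ with $\rho_1(p_1)\ge L_t\ge p_2$ and $\rho_2(p_2)\ge L_t\ge p_1$. Since menus are closed under taking subsets, there are $P_1,P_2\subseteq[2K]$ with
$$\min P_1=p_1,\quad|P_1|=p_2,\qquad\min P_2=p_2,\quad|P_2|=p_1,$$
such that, against every $i$-list, the items in the positions $P_i$ form an available set for agent $i$.

We build a $1$-list $x$ and a $2$-list $y$. First set
$$x_p=h_{p_1-p}\quad(p_1\le p\le2K),\qquad\qquad y_p=h_{p-p_2}\quad(p_2\le p\le2K).$$
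Thus $x_{p_1}=y_{p_2}=h_0$. The set $S_1=\{x_p:p\in P_1\}$ consists of $h_0$ and $p_2-1$ items with negative indices. Let $y_1,\dots,y_{p_2-1}$ be the latter items, in increasing order of index. Likewise, $S_2=\{y_p:p\in P_2\}$ consists of $h_0$ and $p_1-1$ items with positive indices. Let $x_1,\dots,x_{p_1-1}$ be the latter items, in decreasing order of index. Then $x$ is a $1$-list, $y$ is a $2$-list, and
$$S_1=\{y_1,\dots,y_{p_2}\}\in\F_1(x),\qquad S_2=\{x_1,\dots,x_{p_1}\}\in\F_2(y).$$

Let agent 1 report $\lex(y)$ and let agent 2 report $\lex(x)$. For each $i\in\{1,2\}$, the report of agent $i$ focuses on $S_i$, and $S_i$ is available to her. By Observation~\ref{obs:focus}, she receives all of $S_i$. So both agents receive $h_0$. This contradiction shows that~\eqref{eq:rich} is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:fair}, the mechanism is $d$-protective. Theorem~\ref{thm:starve} gives a menu and a set $U$ of at least $\delta m$ items that contains no available set of $k$ items. By the second part of Lemma~\ref{lem:fair},
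$$\delta m\ \le\ |U|\ <\ d\lceil\alpha k\rceil\ \le\ \alpha\,d(k+1).$$
The theorem follows with $c(n,d)=\delta/(d(k+1))$.
\end{proof}

\section{Predictions and Envy}\label{sec:consequences}

In this section we give two consequences of Theorem~\ref{thm:main}. Following~\cite{CEEV24}, a learning-augmented mechanism receives, in addition to the reports, a prediction from an arbitrary nonempty set. It is truthful if it is truthful for every fixed prediction. It is \emph{$(\beta,d)$-robust} if it is $(\beta,d)$-approximate for every fixed prediction.

\begin{corollary}\label{cor:robust}
For $d\ge n\ge2$, every truthful $(\beta,d)$-robust learning-augmented mechanism has $\beta\ge c(n,d)\cdot m$, regardless of its prediction space and its consistency.
\end{corollary}
\begin{proof}
Fix any prediction and apply Theorem~\ref{thm:main}.
\end{proof}

The case $d=\lceil3n/2\rceil$ is the benchmark used in~\cite{CEEV24} for $n$ agents.

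We turn to envy. For $\alpha\ge1$ and an integer $r\ge1$, an allocation is \emph{$\alpha$-envy-free up to $r$ items} if for all $i\ne j$ there is $B_{ij}\subseteq X_j$ with $|B_{ij}|\le r$ and $v_i(X_i)\ge v_i(X_j\setminus B_{ij})/\alpha$.

\begin{corollary}\label{cor:envy}
For fixed $n\ge2$ and $r\ge1$, the best factor $\alpha$ for which a truthful mechanism is always $\alpha$-envy-free up to $r$ items is $\Theta(m)$.
\end{corollary}
\begin{proof}
Let $d=(n-1)r+1\ge n$. Fix an agent $i$ and let $B=\bigcup_{j\ne i}B_{ij}$. Since $|B|<d$, every partition into $d$ bundles has a bundle that avoids $B$. So $\mu_i^d\le v_i(M\setminus B)\le n\alpha\,v_i(X_i)$, and Theorem~\ref{thm:main} gives $\alpha\ge c(n,d)\,m/n$.

The picking mechanism achieves $\alpha=m$. Every bundle except the last has at most one item, and each of the first $n-1$ agents values her own bundle at least as much as any item of the last bundle.
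\end{proof}

\begin{thebibliography}{99}

\bibitem{AG24} H.~Akrami and J.~Garg. Breaking the $3/4$ barrier for approximate maximin share. In \emph{SODA}, 2024.

\bibitem{ABCM17} G.~Amanatidis, G.~Birmpas, G.~Christodoulou, and E.~Markakis. Truthful allocation mechanisms without payments: Characterization and implications on fairness. In \emph{EC}, pages 545--562, 2017.

\bibitem{ABM16} G.~Amanatidis, G.~Birmpas, and E.~Markakis. On truthful mechanisms for maximin share allocations. In \emph{IJCAI}, 2016.

\bibitem{BFM26} M.~Babaioff, U.~Feige, and N.~Manaker Morag. Truthful-in-expectation mechanisms for MMS approximation. arXiv:2604.27211, 2026.

\bibitem{BF26} M.~Babaioff and G.~Frosh. On the limitations of truthful maximin share approximation. arXiv:2611.41740, 2026.

\bibitem{BM24} M.~Babaioff and N.~Manaker Morag. On truthful mechanisms without Pareto-efficiency: Characterizations and fairness. arXiv:2411.11131, 2024.

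\bibitem{BT24} X.~Bu and B.~Tao. Truthful and almost envy-free mechanism of allocating indivisible goods: The power of randomness. arXiv:2407.13634, 2024.

\bibitem{Budish11} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem{CEEV24} I.~R.~Cohen, A.~Eden, T.~Eden, and A.~Vasilyan. Plant-and-Steal: Truthful fair allocations via predictions. arXiv:2406.07024, 2024.

\bibitem{DS84} P.~Diaconis and M.~Shahshahani. On nonlinear functions of linear combinations. \emph{SIAM Journal on Scientific and Statistical Computing}, 5(1):175--191, 1984.

\bibitem{JKS22} M.~Joswig, M.~Klimm, and S.~Spitz. The polyhedral geometry of truthful auctions. arXiv:2211.01907, 2022.

\bibitem{KPW18} D.~Kurokawa, A.~D.~Procaccia, and J.~Wang. Fair enough: Guaranteeing approximate maximin shares. \emph{Journal of the ACM}, 65(2), 2018.

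\bibitem{LM80} J.-J.~Laffont and E.~Maskin. A differential approach to dominant strategy mechanisms. \emph{Econometrica}, 48(6):1507--1520, 1980.

\bibitem{Ramsey30} F.~P.~Ramsey. On a problem of formal logic. \emph{Proceedings of the London Mathematical Society}, s2-30:264--286, 1930.

\bibitem{Walker80} M.~Walker. On the nonexistence of a dominant strategy mechanism for making optimal public decisions. \emph{Econometrica}, 48(6):1521--1540, 1980.

\bibitem{Yao81} A.~C.-C.~Yao. Should tables be sorted? \emph{Journal of the ACM}, 28(3):615--628, 1981.

\end{thebibliography}

\appendix

\section{Deferred proof from Section~\ref{sec:menus}}\label{app:deferred}

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
Let $O=M\setminus(Z\cup E)$, and let $\pi$ be a generic valuation on $O$. For each $t$, let $O_t$ be the unique subset of $O$ that maximizes $\pi$ subject to $Z\cup S_t\cup O_t\in\F$. By affine independence, there is $\theta\in\R^E$ such that $\theta(S_t)+\pi(O_t)$ is the same for all $t$. Define $p^\varepsilon$ to be $p(E)+1$ on each item of $Z$, to be $p+\varepsilon\theta$ on $E$, and to be $\varepsilon\pi$ on $O$.

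The maximizers of $p^0$ over $\F$ are the available sets of the form $Z\cup S_t\cup O'$ with $O'\subseteq O$. For small $\varepsilon>0$, the vector $p^\varepsilon$ is strictly positive, and its maximizers are those among these sets that maximize $\theta(S_t)+\pi(O')$. They are exactly the sets $S_t'=Z\cup S_t\cup O_t$ for $0\le t\le n$. Their indicator vectors are affinely independent, since their restrictions to $E$ are. Lemma~\ref{lem:simplex} gives $|S_0\setminus S_1|\le|S_0'\setminus S_1'|<d$.
\end{proof}

\section{Why all the items must be allocated}\label{app:discard}

The following example shows that Theorem~\ref{thm:main} does not extend to mechanisms that may discard items. Let $n=2$, $m\ge3$ and $s=\lceil\sqrt m\rceil$, and break ties between items in a fixed order. Let $g$ be the favorite item of agent 2, and let $T$ be the set of the $s+1$ favorite items of agent 1. Agent 1 receives her $s$ favorite items other than $g$. Agent 2 receives whichever of $\{g\}$ and $M\setminus T$ she prefers. All other items are discarded.

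The bundle of agent 1 lies in $T\setminus\{g\}$, so the bundles are disjoint. Agent 1 receives her best set of $s$ items avoiding $g$, and agent 2 receives her best set among the singletons and $M\setminus T$. Neither range of options depends on the agent's own report, so the mechanism is truthful. Finally,
$$\mu_1^2\le v_1(M\setminus\{g\})\le\frac ms\,v_1(X_1)\qquad\text{and}\qquad\mu_2^2\le v_2(T)+v_2(M\setminus T)\le(s+2)\,v_2(X_2),$$
so its approximation factor is $O(\sqrt m)$. For large $m$, the menu of agent 2 has exactly the shape that the Simplex Lemma forbids.

\end{document}
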